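\documentclass[reprint,twocolumn,nofootinbib,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{bm}

\def\de{\delta}
\def\bde{{\bar\delta}}

\begin{document}

\title{QCD Positivity and the Spin Dependence of Meson Thresholds\\
in the Diabatic Dynamical Diquark Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diabatic dynamical diquark model currently couples diquark-antidiquark states to di-meson thresholds through one amplitude, with spin factors taken from Fierz reordering and no mixing of partial waves. Heavy-quark spin symmetry allows six amplitudes, and we show that QCD relates them in a different way. Read along the axis joining the heavy quarks, the correlators that define them are two-point functions of a static heavy baryon. They therefore obey six linear inequalities at every separation and Euclidean time. A common nonzero value is impossible: If the isovector correlators have the Fierz form, then one isoscalar correlator is at least three times as large. At large separation the $\Lambda_Q$ dominates and fixes all ratios to be $\pm1$, with signs that differ from the Fierz ones for both isospins. We give conditions under which these results carry over to the potentials, obtain the potentials for every $J$, and discuss the consequences for $\chi_{c1}(3872)$ and its partners.
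\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Many heavy-quark exotic hadrons lie near a threshold for two open-flavor hadrons. The $\chi_{c1}(3872)$ coincides with $D^0\bar D^{*0}$ within errors, while $T_{c\bar c1}(3900)$ and $T_{c\bar c1}(4020)$ sit slightly above $D\bar D^*$ and $D^*\!\bar D^*$~\cite{PDG}. A description of such states in terms of a diquark-antidiquark ($\de\bde$) pair must specify how the pair couples to each threshold.

In the dynamical diquark model~\cite{BHL,Lebed17}, $\de$ and $\bde$ move in a Born-Oppenheimer (BO) potential. Its diabatic extension~\cite{LM22}, based on a treatment of quarkonium~\cite{BG20}, adds di-meson channels. Following Bruschini's analysis of heavy-quark spin symmetry (HQSS) in string breaking~\cite{Bruschini23}, Lebed~\cite{Lebed25} used Fierz reordering to write every $\de\bde$/di-meson coupling for $J=0,1,2$ as a fixed multiple of one function, and found that partial waves do not mix. Lebed and Pham~\cite{LP26} have since solved these equations numerically. To describe the three states named above they added spin- and isospin-dependent $\de\bde$ interactions, while retaining the single mixing function.

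Symmetry gives less than this. It leaves one free transition amplitude for each set of light-field BO quantum numbers~\cite{BB24}, and the lowest di-meson states carry three such sets for each isospin~\cite{Berwein24,ABB26}. Recent BO calculations with split thresholds~\cite{ABB26,Brambilla26} are organized in this way, and take the individual functions from lattice data or models. We know of no relation among the different $\de\bde$ amplitudes that has been derived from QCD.

Here we derive such relations. The $\de\bde$ operator contains a Wilson line between the heavy quarks. If the direction of this line is treated as Euclidean time, then the line is a static quark, the two light quarks travel alongside it, and the mixing correlator is a heavy-baryon two-point function. Positivity of the baryon Hilbert space then gives six inequalities [Eq.~(\ref{eq:Cone})], which the single-amplitude form violates. The lightest baryon determines the spin and isospin structure at large separation [Eq.~(\ref{eq:Limit})].

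Exchanging a space direction with time is an old device. It yields the linear bound on the static potential and its concavity~\cite{Seiler78,Bachas86}; see Ref.~\cite{NL02} for a review of QCD inequalities. The algebra of our inequalities is that of completely positive maps~\cite{Choi75,FA99}. What is new is the baryon representation of the mixing correlators and its consequences for threshold couplings.

Section~\ref{sec:Model} reviews the model. In Sec.~\ref{sec:Thresh} we derive the constraints, relate them to the potentials, and construct the potential matrices. Section~\ref{sec:Examples} treats hidden-charm examples, and Sec.~\ref{sec:Concl} concludes.

\section{The Diabatic Dynamical Diquark Model}\label{sec:Model}

\subsection{States}

The diquarks $\de=(Qq)$ and $\bde=(\bar Q\bar q)$ are joined by a ground-state flux tube. We take $q=u,d$ with exact isospin. The spin states~\cite{Lebed17} are $X_0$ (two spin-0 diquarks), $X_1$ and $Z$ (spins 0 and 1, with $C=+$ and $-$ in the $S$ wave), and $X_0'$, $Z'$, $X_2$ (two spin-1 diquarks with total spin $s=0,1,2$). In terms of states $|j\,S\rangle_s$ with $q\bar q$ spin $j$ and $Q\bar Q$ spin $S$,
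\begin{align}
\tilde X_0&\equiv|0\,0\rangle_0=\tfrac12X_0+\tfrac{\sqrt3}{2}X_0',\nonumber\\
\tilde X_0'&\equiv|1\,1\rangle_0=\tfrac{\sqrt3}{2}X_0-\tfrac12X_0',\nonumber\\
\tilde Z&\equiv|1\,0\rangle_1=\tfrac1{\sqrt2}(Z'+Z),\nonumber\\
\tilde Z'&\equiv|0\,1\rangle_1=\tfrac1{\sqrt2}(Z'-Z),
\label{eq:Basis}
\end{align}
and $X_{1,2}=|1\,1\rangle_{1,2}$.

We use the same basis for the di-meson states $(Q\bar q)(\bar Qq)$. The operator ${\cal P}=(-1)^{j+1}$ exchanges the two light spins, and so turns diquark spins into meson spins. Thus ${\cal P}X_0$ is $D\bar D$, the states ${\cal P}X_1$ and ${\cal P}Z$ are $D\bar D^*$, and the other three are $D^*\!\bar D^*$.

\subsection{The Diabatic Potential}

The Hamiltonian is ${\bf p}^2/m_\de+\bm V$. Measured from the spin-averaged threshold, and in ($\de\bde$, di-meson) block form,
\begin{equation}\label{eq:V}
\bm V=\begin{pmatrix}V_{\de\bde}(r)+2\kappa\,\Omega_\de&\hat h({\bf r})\\
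\hat h({\bf r})&\Delta\,\Omega_M\end{pmatrix}.
\end{equation}
Here $\Delta=m_{D^*}-m_D$, $\kappa\ge0$ is the diquark hyperfine coupling, $\Omega_\de={\bf s}_Q\cdot{\bf s}_q+{\bf s}_{\bar Q}\cdot{\bf s}_{\bar q}$, and $\Omega_M={\cal P}\Omega_\de{\cal P}$. Both operators equal $-\frac12$ on $X_1$ and $+\frac12$ on $X_2$. On $(\tilde X_0,\tilde X_0')$ and $(\tilde Z,\tilde Z')$ they are, respectively,
\begin{equation}
\frac12\begin{pmatrix}0&\mp\sqrt3\\ \mp\sqrt3&-2\end{pmatrix},\qquad
\frac12\begin{pmatrix}0&\pm1\\ \pm1&0\end{pmatrix},
\end{equation}
with upper signs for $\Omega_\de$. Reference~\cite{Lebed25} has $\kappa=0$. Reference~\cite{LP26} restores $\kappa$ and adds to $V_{\de\bde}$ a term $V_0(\bm\tau_q\cdot\bm\tau_{\bar q})(\bm\sigma_q\cdot\bm\sigma_{\bar q})$, which depends only on $I$ and $j$. Our subject is the mixing operator $\hat h$, which we take in the static limit, as those works do.

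\section{Threshold Spin Dependence in QCD}\label{sec:Thresh}

\subsection{BO Configurations and Independent Amplitudes}

By HQSS, $\hat h$ acts only on the light spins and isospins. It commutes with isospin and with the group O(2) of rotations about $\hat{\bm r}$ and reflections in planes containing $\hat{\bm r}$. The four light-spin states form three inequivalent representations of O(2): $\Sigma_g^+$ ($j=1$, ${\bf j}\cdot\hat{\bm r}=0$), $\Pi_g$ ($j=1$, ${\bf j}\cdot\hat{\bm r}=\pm1$), and $\Sigma_u^-$ ($j=0$). We label them $a=\Sigma,\Pi,u$, with projectors $P_a$. Schur's lemma gives, as a case of the general rule of Ref.~\cite{BB24},
\begin{equation}\label{eq:Six}
\hat h=h^I_\Sigma(r)P_\Sigma+h^I_\Pi(r)P_\Pi+h^I_u(r)P_u,\qquad I=0,1.
\end{equation}
Time reversal allows the six amplitudes to be taken real. We define the central and tensor combinations
\begin{equation}
h_c=\tfrac13(h_\Sigma+2h_\Pi),\qquad h_t=h_\Sigma-h_\Pi .
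\end{equation}
The angular average of $\hat h$ is $h_c$ for $j=1$ and $h_u$ for $j=0$. Between $S$ waves, Eqs.~(\ref{eq:Basis}) then give
\begin{align}
Z\to D^*\!\bar D^*,\ Z'\to D\bar D^*&:\quad h_Z\equiv\tfrac12(h_c+h_u),\nonumber\\
Z\to D\bar D^*,\ Z'\to D^*\!\bar D^*&:\quad \tfrac12(h_c-h_u).
\label{eq:Zamps}
\end{align}

In Ref.~\cite{Lebed25} partial waves do not mix, which means that $h_t=0$, and the second line of Eqs.~(\ref{eq:Zamps}) vanishes. Whatever the phase conventions, its result is therefore
\begin{equation}\label{eq:Fierz}
h^I_\Sigma=h^I_\Pi=h^I_u\equiv h_F,
\end{equation}
where $h_F$ is the function called $\frac13h(r)$ there. We refer to Eq.~(\ref{eq:Fierz}) as the {\it Fierz form}. It states that the light quarks keep their spins when they change places, which does not follow from HQSS. A Fierz identity regroups indices, but the light quarks must still be carried across the distance $r$.

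\subsection{Overlap Operators and Crossing}\label{sec:Cross}

Mixing amplitudes are defined through correlators of static operators~\cite{Bali05,Bruschini23,Lebed25}. Place $Q$ at $x_3=0$ and $\bar Q$ at $x_3=r$, and label points by $(x_3,x_4)$. We use the Euclidean matrices and components
\begin{equation}
\gamma_4=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\gamma_k=\begin{pmatrix}0&-i\sigma_k\\ i\sigma_k&0\end{pmatrix},\quad
q=\begin{pmatrix}\phi\\ \chi\end{pmatrix},
\end{equation}
and $\bar q=(\bar\phi,\bar\chi)$. Each of $\phi,\chi$ has four spin-isospin components. Once the heavy fields are projected as usual, the $0^+$ and $1^+$ diquarks of Ref.~\cite{Lebed25} are created by $\bar\phi$ and the antidiquarks by $\chi$. The $0^-$ and $1^-$ mesons are annihilated by $\bar\chi$ at $Q$ and by $\phi$ at $\bar Q$.

Let $L$ be the straight Wilson line from $(0,0)$ to $(r,0)$, and $W_z$ the one from $(z,0)$ to $(z,T)$. Suppressing heavy spins, the operators that create $\de\bde$ at time 0 and annihilate the mesons at time $T$ are
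\begin{align}
{\cal O}_\de^\dagger&=\epsilon_{i'j'k'}\epsilon_{ijk}L_{i'i}\,
[\bar\phi_j(0,0)\Gamma\chi_{j'}(r,0)]\nonumber\\
&\qquad\times\bar Q_k(0,0)\,Q_{k'}(r,0),\nonumber\\
{\cal O}_M&=[\bar\chi_m(0,T)\Gamma\phi_n(r,T)]\,\bar Q_n(r,T)\,Q_m(0,T).
\end{align}
The Hermitian matrix $\Gamma$ is a spin factor times an isospin factor. The former is $\sigma_3$, $\sigma_{1,2}$, or $1$ for $a=\Sigma,\Pi,u$, and the latter is $1$ or $\tau_{1,2,3}$ for $I=0,1$.

The static propagators supply $W_0$ and $W_r^\dagger$. Up to a factor independent of $\Gamma$, the mixing correlator is
\begin{align}
C[\Gamma]=\epsilon_{i'j'k'}\epsilon_{ijk}\big\langle L_{i'i}\,
&[(\bar\chi(0,T)W_0)_k\,\Gamma\,(W_r^\dagger\phi(r,T))_{k'}]\nonumber\\
\times\,&[\bar\phi_j(0,0)\,\Gamma\,\chi_{j'}(r,0)]\big\rangle .
\label{eq:Corr}
\end{align}
All light-quark contractions, including annihilation, are kept. We write $C^I_a(r,T)$ for the average of $C[\Gamma]$ over the equivalent matrices $\Gamma$ of channel $(I,a)$.

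Both barred fields in Eq.~(\ref{eq:Corr}) lie on the hyperplane $x_3=0$, and both unbarred fields lie on $x_3=r$. Now quantize with $x_3$ as time, and denote the adjoint in this quantization by $\ddagger$. Then $\bar q=q^\ddagger\gamma_3$, or
\begin{equation}\label{eq:Adj}
\bar\phi=i\chi^\ddagger\sigma_3,\qquad\bar\chi=-i\phi^\ddagger\sigma_3 .
\end{equation}
With spin-isospin indices $\alpha,\beta$, define
\begin{align}
{\cal B}^i_{\alpha\beta}(z)&=\epsilon_{ijk}\,(W_z^\dagger\phi_\alpha(z,T))_k\,\chi_{\beta j}(z,0),\\
K_{\alpha'\beta',\alpha\beta}&=\big\langle{\cal B}^{i'}_{\alpha'\beta'}(r)\,L_{i'i}\,
{\cal B}^{i\,\ddagger}_{\alpha\beta}(0)\big\rangle .\label{eq:K}
\end{align}
Insert Eqs.~(\ref{eq:Adj}) into Eq.~(\ref{eq:Corr}). The factors $\pm i$ cancel, and the reordering
$\phi^\ddagger\phi\,\chi^\ddagger\chi\to\phi\chi\,\chi^\ddagger\phi^\ddagger$ is an even permutation. Hence
\begin{equation}\label{eq:Crossing}
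C[\Gamma]={\rm Tr}\left[K\,(\sigma_3\Gamma\otimes\sigma_3\Gamma)\right].
\end{equation}

The $16\times16$ matrix $K$ is a correlation matrix for a baryon made of one static and two light quarks, which propagates for a time $r$. The original time $T$ has become a spatial displacement of one light quark. Consequently,
\begin{equation}\label{eq:Spectral}
K(r,T)=\sum_ne^{-E_nr}\,v_n(T)\,v_n(T)^\dagger\ \ge0,
\end{equation}
where $E_n$ are the static-baryon energies and $v_n$ their overlap vectors. Appendix~\ref{app:Transfer} gives the lattice theorem that makes this step exact.

\subsection{Positivity Constraints}\label{sec:Pos}

Split the two-spin space of ${\cal B}$ into the $m=0$ triplet state, the singlet, and the two $m=\pm1$ states. We label these $\nu=+,-,\perp$, respectively. Let $A_\nu$ and $B_\nu$ be the traces of $K$ over these subspaces for baryon isospin 0 and 1, respectively. By Eq.~(\ref{eq:Spectral}), each of the six weights is a sum of exponentials in $r$ with nonnegative coefficients.

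The spin operators in Eq.~(\ref{eq:Crossing}) are diagonal in $\nu$. Their eigenvalues for $(+,-,\perp)$ are
\begin{align}
\Sigma:&\quad 1\otimes1&&\to(1,1,1),\nonumber\\
\Pi:&\quad-\tfrac12(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2)&&\to(-1,1,0),\nonumber\\
u:&\quad\sigma_3\otimes\sigma_3&&\to(-1,-1,1).
\end{align}
The isospin operator is $1$ for $I=0$. For $I=1$ it is $\frac13\sum_k\tau_k\otimes\tau_k$, which equals $-1$ for baryon isospin 0 and $+\frac13$ for baryon isospin 1. The products are collected in Table~\ref{tab:Cross}.

\begin{table}[t]
\caption{Coefficients of the nonnegative baryon weights in the six mixing correlators. The $\Lambda_Q$ contributes only to $A_+$, and the $\Sigma_Q^{(*)}$ only to $B_-$ and $B_\perp$.\label{tab:Cross}}
\renewcommand{\arraystretch}{1.35}
\begin{ruledtabular}
\begin{tabular}{crrrrrr}
&$A_+$&$A_-$&$A_\perp$&$B_+$&$B_-$&$B_\perp$\\ \hline
$C^0_\Sigma$&$1$&$1$&$1$&$1$&$1$&$1$\\
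$C^0_\Pi$&$-1$&$1$&$0$&$-1$&$1$&$0$\\
$C^0_u$&$-1$&$-1$&$1$&$-1$&$-1$&$1$\\
$C^1_\Sigma$&$-1$&$-1$&$-1$&$\frac13$&$\frac13$&$\frac13$\\
$C^1_\Pi$&$1$&$-1$&$0$&$-\frac13$&$\frac13$&$0$\\
$C^1_u$&$1$&$1$&$-1$&$-\frac13$&$-\frac13$&$\frac13$
\end{tabular}
\end{ruledtabular}
\end{table}

To invert the table, define
\begin{equation}\label{eq:w}
w^I_\pm=\tfrac14(C^I_\Sigma-C^I_u\mp2C^I_\Pi),\quad
w^I_\perp=\tfrac12(C^I_\Sigma+C^I_u).
\end{equation}
Then $w^0_\nu=A_\nu+B_\nu$ and $w^1_\nu=-A_\nu+\frac13B_\nu$. The conditions $A_\nu,B_\nu\ge0$ are thus equivalent to
\begin{equation}\label{eq:Cone}
\boxed{-w^0_\nu\le w^1_\nu\le\tfrac13w^0_\nu,\qquad\nu=+,-,\perp .}
\end{equation}
These inequalities are our first main result. They hold for all $r,T>0$ and use no information about the spectrum. In particular, $w^0_\nu\ge0$ and $|C^I_a|\le C^0_\Sigma$.

The three isoscalar correlators cannot have a common nonzero value $C$, since that would give $w^0_\pm=\mp\frac12C$. If they are equal, all six correlators vanish.

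Suppose instead that only the three isovector correlators equal $C$, so that $w^1_\nu=(-\frac12,\frac12,1)\,C$. Equation~(\ref{eq:Cone}) says that $w^0_\nu\ge\max(-w^1_\nu,3w^1_\nu)$. The lower limits are $(\frac12,\frac32,3)\,C$ for $C>0$ and $(\frac32,\frac12,1)\,|C|$ for $C<0$. Since $C_\Sigma=w_++w_-+w_\perp$ and $C_\Sigma-C_\Pi=2w_++w_\perp$,
\begin{equation}\label{eq:Three}
C^0_\Sigma\ge\max(5C,-3C),\qquad C^0_\Sigma-C^0_\Pi\ge4|C| .
\end{equation}
At the lower limits both relations are equalities, and $C^0_\Pi=C^0_u=C$. The Fierz form can therefore hold in five channels, but only if the sixth is at least three times as large.

\subsection{The Limit of Large Separation}\label{sec:Large}

We now use two physical inputs. The first is that the lowest static baryon is the $\Lambda_Q$, whose light fields have $I=0$ and $j^P=0^+$, with a gap $E_{\rm gap}>0$ above it. This is known from experiment and lattice QCD~\cite{PDG,WW11}; the gap is set by the $\Lambda_Q\pi$ threshold. The second is that the overlap of $\Lambda_Q$ with ${\cal B}$ does not vanish accidentally.

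To find which weight contains the $\Lambda_Q$, note that O(2) acts on $x_1,x_2$ only, and so is a spatial symmetry in both quantizations. The reflection $x_1\to-x_1$ acts as $\phi\to\sigma_1\phi$, $\chi\to-\sigma_1\chi$, up to a common phase. Hence $\phi$ and $\sigma_3\chi$ transform identically under O(2). The component of ${\cal B}$ that transforms like a scalar diquark is the spin singlet of $\phi$ and $\sigma_3\chi$, which is the $m=0$ triplet of $\phi$ and $\chi$. The $\Lambda_Q$ thus contributes a term $c(T)e^{-E_\Lambda r}$, with $c>0$, to $A_+$ alone.

Let $p(r)$ be the ratio of this term to $C^0_\Sigma$, and let $\varepsilon^I_a=\pm1$ be the $A_+$ column of Table~\ref{tab:Cross}. No entry of the table exceeds 1 in magnitude, and all other terms fall at least as fast as $e^{-(E_\Lambda+E_{\rm gap})r}$. For $r\ge r_0$ it follows that
\begin{align}
\left|C^I_a/C^0_\Sigma-\varepsilon^I_a\right|&\le2[1-p(r)]\nonumber\\
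&\le2\,\frac{1-p(r_0)}{p(r_0)}\,e^{-E_{\rm gap}(r-r_0)} .
\label{eq:Rate}
\end{align}
Our second main result is the limit $r\to\infty$ at fixed $T$:
\begin{equation}\label{eq:Limit}
\boxed{(C^I_\Sigma,\,C^I_\Pi,\,C^I_u)/C^0_\Sigma\ \to\ (-1)^I\,(1,-1,-1).}
\end{equation}
These signs already hold wherever $p(r)>\frac12$. One function does suffice at large $r$, but its $\Sigma_g^+$ component has the opposite relative sign from the Fierz form. This is true also for $I=1$, where neither annihilation nor mixing with quarkonium can occur.

The argument extends to excited mesons. The $\Lambda_Q$ term is a product of one vertex at each source, and each vertex is invariant under isospin and O(2). Consider a meson whose light fields have spin-parity $j_M^P$. Rotations allow only $|\frac12^+,m\rangle\to y_m|j_M^P,m\rangle$ with $m=\pm\frac12$. A reflection sends $|j_M^P,m\rangle$ to $P(-1)^{j_M-m}|j_M^P,-m\rangle$, so that
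\begin{equation}\label{eq:Vertex}
y_{-1/2}=P(-1)^{j_M-1/2}\,y_{1/2}.
\end{equation}
The vertex at $\bar Q$ follows by $CP$. For any pair of multiplets with nonzero vertices, the leading spin and isospin structure is therefore unique, and states with $|m|>\frac12$ decouple. For the pair $(\frac12^-,\frac32^+)$, which contains $D\bar D_1$, this reduces the four amplitudes per isospin allowed by HQSS to one in total. For $j_M^P=\frac12^-$ the vertex is $\sigma_3$. Multiplying $\sigma_3\otimes\sigma_3$ by the spin and isospin exchange operators, as our labeling of states requires, reproduces Eq.~(\ref{eq:Limit}).

\subsection{From Correlators to Potentials}\label{sec:Match}

Let $\bm G^I_a(r)$ be the static interaction matrix in channel $(I,a)$, with $\de\bde$/di-meson element $h^I_a$. The usual mixing ansatz~\cite{Bali05} takes each operator to create its own diabatic state, so that
\begin{equation}\label{eq:Match}
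C^I_a(r,T)=-{\cal Z}(r)\left[e^{-T\bm G^I_a(r)}\right]_{M\de}.
\end{equation}
We take ${\cal Z}$ to be the same in all six channels, as one does in reading operator coefficients as ratios of potentials~\cite{Lebed25}. An overall choice of phase makes ${\cal Z}>0$. Equation~(\ref{eq:Match}) is an assumption of the model rather than a theorem of QCD.

The right side equals ${\cal Z}\,T\,h^I_a+O(T^2)$. It can therefore obey Eq.~(\ref{eq:Cone}) for all $T$ only if {\it the amplitudes $h^I_a(r)$ themselves obey Eq.~(\ref{eq:Cone})}. This holds for arbitrary diagonal potentials, and in the presence of further channels. For the two-configuration model with channel-independent diagonal elements, the condition is also sufficient (Appendix~\ref{app:Suff}). In that sense the bounds are optimal.

In the two-configuration model, small $T$ is not needed. If $V$ is the $\de\bde$ energy above threshold, then
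\begin{equation}\label{eq:TwoState}
C^I_a={\cal Z}\,h^I_a\,e^{-VT/2}\,\frac{\sinh\omega T}{\omega},\quad
\omega^2=\tfrac14V^2+(h^I_a)^2 .
\end{equation}
For the Fierz form, even with the $V_0$ term of Ref.~\cite{LP26}, one has $C^0_\Sigma=C^0_\Pi$, and $C^0_u$ has the same sign. Then $w^0_+=-\frac12w^0_\perp\neq0$, so that Eq.~(\ref{eq:Cone}) fails at every $T$.

More generally, take $V$ to be channel independent. The product formula $\sinh x/x=\prod_n(1+x^2/n^2\pi^2)$ shows that $\sinh(\omega T)/\omega$ exceeds its value at $h=0$ by a factor between 1 and $\sinh(hT)/hT$. Matching at a single time thus imposes Eq.~(\ref{eq:Cone}) on the $h^I_a$ up to such factors. They amount to about 1\% for $|h|=100$~MeV and $T=0.5$~fm. If a $Q\bar Q$ channel is added and matching is required only at finite $T$, then the process $\de\bde\to Q\bar Q\to M\bar M$ can supply part of $C^0_\Sigma$, and the bound constrains the total.

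The large-$r$ result does not need Eq.~(\ref{eq:Match}). Appendix~\ref{app:Orth} extracts the potentials from the exact correlation matrix at two fixed times, allowing for nonorthogonal operators, excited states, and channel-dependent overlaps. Barring an accidental cancellation, the $h^I_a$ again obey Eq.~(\ref{eq:Limit}).

\subsection{Explicit Diabatic Potential Matrices}\label{sec:Explicit}

Equation~(\ref{eq:Six}) conserves $j$ and $S$. In the partial-wave basis $|\ell,(jS)s;J\rangle$ it reads
\begin{equation}\label{eq:hJ}
\hat h=h^I_u\ \ (j=0),\qquad \hat h=h^I_\Pi+h^I_t\,\bm N\ \ (j=1),
\end{equation}
where $\bm N$ is the matrix of the projector $P_\Sigma$. We evaluate it by the method of Ref.~\cite{Bruschini23}. Averaged over the projection of $J$, the angular integrand is independent of $\hat{\bm r}$. One may then set $\hat{\bm r}=\hat{\bm z}$, where $Y_{\ell m}=\delta_{m0}\sqrt{(2\ell+1)/4\pi}$ and $P_\Sigma$ selects $j_z=0$. For every $J$,
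\begin{align}
N_{s'\ell',s\ell}&=\sum_\lambda n^\lambda_{s'\ell'}\,n^\lambda_{s\ell},\nonumber\\
n^\lambda_{s\ell}&=\sqrt{\frac{2\ell+1}{2J+1}}\,
\langle\ell\,0;s\,\lambda|J\lambda\rangle\,\langle1\,0;S\,\lambda|s\,\lambda\rangle .
\label{eq:N}
\end{align}
Equations~(\ref{eq:V}), (\ref{eq:hJ}), and (\ref{eq:N}), with the centrifugal term $\ell(\ell+1)/m_\de r^2$, give the full potential. The amplitudes that satisfy Eq.~(\ref{eq:Cone}) are exactly the nonnegative combinations of the columns of Table~\ref{tab:Cross}. We list the four cases that contain $S$ waves, labeling the $j=1$ states by $(s,\ell)$.

$\boxed{J^{PC}=0^{++}}$ contains $\tilde X_0$ with $\ell=0$, and the states $(0,0)$, $(2,2)$, for which
\begin{equation}\label{eq:N0}
\bm N=\bm n\bm n^T,\qquad\bm n^T=\tfrac1{\sqrt3}\,(1,-\sqrt2).
\end{equation}

$\boxed{J^{PC}=1^{+-}}$ contains $\tilde Z'$ with $\ell=0,2$, and the $\tilde Z$ states $(1,0)$, $(1,2)$, for which $\bm N$ is again Eq.~(\ref{eq:N0}).

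$\boxed{J^{PC}=1^{++}}$ contains $(1,0)$, $(1,2)$, $(2,2)$, with
\begin{equation}\label{eq:N1}
\bm N=\bm n\bm n^T,\qquad\bm n^T=\tfrac1{\sqrt6}\,(\sqrt2,1,-\sqrt3).
\end{equation}

$\boxed{J^{PC}=2^{++}}$ contains $\tilde X_0$ with $\ell=2$, and the states $(2,0)$, $(0,2)$, $(1,2)$, $(2,2)$, $(2,4)$.\footnote{The full matrix is $12\times12$. The $14\times14$ matrix of Ref.~\cite{Lebed25} includes a block with $s=1$, $\ell=0$, which cannot form $J=2$.} Here $\bm N=\bm n\bm n^T+\bm n'\bm n'^T$, with
\begin{align}
\bm n^T&=\tfrac1{\sqrt{105}}\,(\sqrt{14},-\sqrt{35},0,-\sqrt{20},6),\nonumber\\
\bm n'^T&=\tfrac1{\sqrt{70}}\,(\sqrt{14},0,\sqrt{35},-\sqrt5,-4).
\label{eq:N2}
\end{align}

\section{Physical Examples}\label{sec:Examples}

In this section we take the potentials to obey Eq.~(\ref{eq:Cone}), as discussed in Sec.~\ref{sec:Match}, and form the $w^I_\nu$ from the $h^I_a$.

The couplings $Z'\to D\bar D^*$ and $Z\to D^*\!\bar D^*$ are those used in Refs.~\cite{Lebed25,LP26} for $T_{c\bar c1}(3900)$ and $T_{c\bar c1}(4020)$. Equations~(\ref{eq:Zamps}) and (\ref{eq:w}) give $h^I_Z=\frac23(w^I_\perp-w^I_+)$. Since $|w^I_\nu|\le w^0_\nu$ and $h^0_t=2w^0_++w^0_\perp$,
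\begin{equation}\label{eq:Tensor}
h^0_t\ge\tfrac32|h^I_Z|,\qquad I=0,1.
\end{equation}
These couplings cannot be present without an isoscalar tensor force. If the isovector sector has the Fierz form, Eq.~(\ref{eq:Three}) strengthens the bound to $h^0_t\ge4|h_F|$.

The tensor force changes the decays of $X_2$, the $2^{++}$ partner of $\chi_{c1}(3872)$. With the Fierz form, its $S$ wave has no path to $D\bar D$ or $D\bar D^*$. Equation~(\ref{eq:N2}) instead gives the $D$-wave couplings
\begin{equation}
X_2\to D\bar D:\ -\frac{h_t}{\sqrt{30}},\qquad
X_2\to D\bar D^*:\ \frac{h_t}{\sqrt{10}} .
\end{equation}
Their ratio follows from HQSS, while Eq.~(\ref{eq:Tensor}) bounds their size from below for $I=0$. Similarly, by Eq.~(\ref{eq:N1}), the $S$-wave state $X_1$ has squared coupling $h_c^2$ to $S$-wave mesons and $\frac29h_t^2$ to $D$-wave mesons. In the limit of Eq.~(\ref{eq:Limit}) these stand in the ratio $1:8$, compared with $1:0$ for the Fierz form. This is a ratio of potentials; partial widths also involve centrifugal barriers.

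A simple model illustrates the behavior at finite $r$. Keep only the $\Lambda_Q$ and the $\Sigma_Q^{(*)}$, whose light fields have $I=1$ and $j^P=1^+$. Give the former the weight $f(r)\ge0$, and each of the nine light states of the latter the weight $\xi(r)f(r)$. Then $(A_+,B_-,B_\perp)=(1,3\xi,6\xi)f$, and
\begin{align}
(h^0_\Sigma,h^0_\Pi,h^0_u)&=(9\xi+1,\ 3\xi-1,\ 3\xi-1)\,f,\nonumber\\
(h^1_\Sigma,h^1_\Pi,h^1_u)&=(3\xi-1,\ \xi+1,\ \xi+1)\,f .
\label{eq:TwoBaryon}
\end{align}
Positivity holds for every $\xi\ge0$, and $\xi=0$ gives Eq.~(\ref{eq:Limit}). At $\xi=1$, five amplitudes equal $h_F=2f$ and the sixth equals $5h_F$, which saturates Eq.~(\ref{eq:Three}). The isovector Fierz form thus corresponds to equally weighted baryons. If the overlaps are equal, then $\xi=e^{-(E_\Sigma-E_\Lambda)r}$ with $E_\Sigma-E_\Lambda\simeq0.21$~GeV~\cite{PDG}. The model then has one free function, like that of Ref.~\cite{Lebed25}, and $\xi\ge\frac13$ out to about 1~fm.

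This model splits the isospins without a $V_0$ term. Set $V_0=0$, and let $E^I$ be the bottom of the $1^{++}$ spectrum. Let ${\cal E}[F]$ be the bottom of the spectrum of the $S$-wave problem with diagonal elements $V_{\de\bde}-\kappa$ and $-\frac12\Delta$ and mixing $F(r)$. For any amplitudes,
\begin{equation}\label{eq:Levels}
{\cal E}\!\left[\max(|h^I_\Sigma|,|h^I_\Pi|)\right]\le E^I\le{\cal E}[h^I_c].
\end{equation}
The upper bound comes from $S$-wave trial functions. For the lower bound, replace the vectors of radial functions $(\bm u_\de,\bm u_M)$ by the pair $(|\bm u_\de|,-|\bm u_M|)$. This preserves the norm and does not increase the radial kinetic energy. The centrifugal term is nonnegative, $\Omega_{\de,M}\ge-\frac12$ in this sector, and $\|\hat h\|=\max(|h_\Sigma|,|h_\Pi|)$ because $\bm N$ is a projector. The same replacement shows that ${\cal E}[F]$ cannot rise when $F\ge0$ is increased.

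In Eqs.~(\ref{eq:TwoBaryon}), $h^0_c=(5\xi-\frac13)f$. This is at least as large as $|h^1_\Sigma|$ and $|h^1_\Pi|$ when $\xi\ge\frac13$. If that condition holds wherever mixing is retained, then $E^0\le E^1$ for any $V_{\de\bde}$ and $f$. At $\xi=1$, the isoscalar binds at no more than $\frac37$ of the mixing strength needed to bind the isovector. This ordering agrees with the absence of observed charged partners of $\chi_{c1}(3872)$. We have not fitted the spectrum, and do not claim that the $V_0$ term can be dropped.

\section{Conclusions}\label{sec:Concl}

The correlators that describe the rearrangement of a static $\de\bde$ pair into two mesons are also two-point functions of a static baryon. They obey the six inequalities of Eq.~(\ref{eq:Cone}) exactly, and so cannot have the single-amplitude Fierz form. Given the known ordering of static baryons and a nonzero $\Lambda_Q$ overlap, their ratios at large separation are those of Eq.~(\ref{eq:Limit}), and Eq.~(\ref{eq:Vertex}) extends this limit to all meson multiplets.

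Under the usual mixing ansatz the inequalities apply to the potentials as well. They require mixing of partial waves whenever the couplings of Ref.~\cite{Lebed25} are present, and they open $D\bar D$ and $D\bar D^*$ decays for the isoscalar $2^{++}$ state. The large-separation ratios do not rely on that ansatz. They are derived at fixed Euclidean time, and we make no statement about the opposite order of limits.

The size and shape of the six weights at the separations relevant to the observed states remain to be determined. Equation~(\ref{eq:K}) shows that they can be computed as static-baryon correlators with one displaced quark. In the meantime, Eqs.~(\ref{eq:TwoBaryon}) can replace the Fierz form in scattering calculations like those of Ref.~\cite{LP26}.

\appendix

\section{The Transfer Matrix Along the Source Axis}\label{app:Transfer}

We regulate QCD with the Wilson gauge and quark actions, with hopping parameters between 0 and $\frac16$. L\"uscher~\cite{Luscher77} proved that this theory has a bounded, self-adjoint, strictly positive transfer matrix (see also Ref.~\cite{OS78}). Euclidean correlators are vacuum matrix elements of the corresponding operators, with $\bar q$ represented by the adjoint of $q$ times the Dirac matrix of the transfer direction. The action is hypercubic, so the theorem applies along $x_3$. We take that direction to be infinite, and write the $r$-step transfer matrix, normalized to the vacuum, as $e^{-rH_3}$.

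The operator ${\cal B}$ contains only unbarred quark fields and links within one slice, so that no ordering ambiguity arises. In the gauge with unit links along $x_3$, $L_{i'i}=\delta_{i'i}$. Introduce a static color index $|i\rangle$ and the states
\begin{equation}
|\Psi_{\alpha\beta}\rangle=\sum_i{\cal B}^{i\,\ddagger}_{\alpha\beta}|0\rangle\otimes|i\rangle .
\end{equation}
They satisfy Gauss's law with one static triplet source and have light-quark number 2. Equation~(\ref{eq:K}) becomes
\begin{equation}
K_{\alpha'\beta',\alpha\beta}=\langle\Psi_{\alpha'\beta'}|e^{-rH_3}|\Psi_{\alpha\beta}\rangle .
\end{equation}
Inserting eigenstates of $H_3$ gives Eq.~(\ref{eq:Spectral}), with $(v_n)_{\alpha\beta}=\langle\Psi_{\alpha\beta}|n\rangle$. Covariant smearing of the fields in $x_1,x_2$, applied equally at both sources, changes only $|\Psi\rangle$. The inequalities are homogeneous and not strict, so they persist in any infinite-volume or continuum limit taken with a common normalization.

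\section{Sufficiency of the Inequalities}\label{app:Suff}

Let ${\cal C}$ be the closed convex cone defined by Eq.~(\ref{eq:Cone}). It is generated by the columns of Table~\ref{tab:Cross}, which have the form $(1,t)\otimes(1,x,y)$, with
\begin{equation}
t\in\{-1,\tfrac13\},\qquad(x,y)\in\{(\pm1,-1),\,(0,1)\}.
\end{equation}
Any vector of this form lies in ${\cal C}$ if $t\in[-1,\frac13]$ and $(x,y)$ lies in the triangle with these three vertices.

Multiply three generators component by component. The result has the same form, with $t\in\{-1,\frac13,-\frac19,\frac1{27}\}$ and with $(x,y)=(\pm1,-1)$ or $(0,\pm1)$. It therefore lies in ${\cal C}$. By multilinearity, ${\cal C}$ is closed under triple products, and hence under componentwise odd powers. For channel-independent $V$, Eq.~(\ref{eq:TwoState}) is a convergent series in odd powers of $h^I_a$ with common nonnegative coefficients. Thus $h\in{\cal C}$ implies $C\in{\cal C}$ for all $T$.

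\section{Nonorthogonal Operators}\label{app:Orth}

Fix two times $0<T_0<T$, both smaller than the string-breaking length. In each channel, the exact correlation matrix has diagonal elements $C_{\de\de}$, $C_{MM}$ and off-diagonal element $-C^I_a$.

The diagonal elements can also be read along $x_3$. For $C_{MM}$ the lowest intermediate state is the vacuum. For $C_{\de\de}$, which has two Wilson lines along $x_3$, it is the isoscalar $\Sigma_g^+$ state of a static pair at separation $T$, with energy $U(T)$. As in Sec.~\ref{sec:Large}, we take as physical input that these states are isolated and have nonzero overlaps, and that $U(T_0)<U(T)<2E_\Lambda$. Both states are invariant under O(2) and isospin. By Schur's lemma, their vertices are multiples of the identity at each source. Up to factors $1+o(1)$ as $r\to\infty$,
\begin{align}
C_{MM}&=m(T),\qquad C_{\de\de}=d(T)\,e^{-U(T)r},\nonumber\\
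C^I_a&=\varepsilon^I_a\,c(T)\,e^{-E_\Lambda r},
\end{align}
with $m,d,c$ positive and independent of the channel.

Rescale the operators so that the matrices at $T_0$ and $T$ are
\begin{equation}
\bm C_0=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad
\bm C_T=\begin{pmatrix}\alpha&\beta\\ \beta&\gamma\end{pmatrix}.
\end{equation}
Define $\bm G$ by symmetric orthonormalization~\cite{Lowdin50}:
\begin{equation}
e^{-(T-T_0)\bm G}=\bm t\equiv\bm C_0^{-1/2}\,\bm C_T\,\bm C_0^{-1/2}.
\end{equation}
As $r\to\infty$, $\gamma\to\gamma_\infty=m(T)/m(T_0)$, and $\alpha$ falls like $e^{-[U(T)-U(T_0)]r}$. Both $\rho$ and $\beta$ fall like $e^{-[E_\Lambda-U(T_0)/2]r}$, so that $\rho^2/\alpha\to0$.

Since $\det\bm t=(\alpha\gamma-\beta^2)/(1-\rho^2)$ and ${\rm tr}\,\bm t\to\gamma_\infty$, the eigenvalues obey $t_+\to\gamma_\infty$ and $t_-/\alpha\to1$. Also,
\begin{equation}
t_{12}=\beta-\tfrac12\rho(\alpha+\gamma)+O(\rho^3).
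\end{equation}
For a positive $2\times2$ matrix, $(\ln\bm t)_{12}=t_{12}\ln(t_+/t_-)/(t_+-t_-)$. Provided that $c(T)\neq\frac12\gamma_\infty c(T_0)$, it follows that
\begin{equation}
h^I_a=\varepsilon^I_a\left[c(T)-\tfrac12\gamma_\infty c(T_0)\right]R(r)\,[1+o(1)],
\end{equation}
where $R(r)\propto r\,e^{-[E_\Lambda-U(T_0)/2]r}$ is common to all six channels. The ratios $h^I_a/h^0_\Sigma$ therefore tend to $\varepsilon^I_a$.

\end{document}
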